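\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\Ws}{W$^\ast$}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rg}{\mathrm{C}_{\mathrm r}^\ast}
\newcommand{\rc}{\rtimes_{\mathrm r}}
\newcommand{\vnc}{\mathbin{\bar{\rtimes}}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\supp}{supp}

\title[The AP and crossed products of nuclear \Cs-algebras]
{The approximation property of locally compact groups and crossed products of nuclear \Cs-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
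\begin{document}

\begin{abstract}
Suzuki proved that reduced crossed products by a locally compact group with the approximation property (AP) preserve the strong operator approximation property. We improve this theorem to a characterization of the AP, valid for all locally compact groups. In fact, every group without the AP acts on a nuclear \Cs-algebra so that the reduced crossed product fails even Grothendieck's approximation property. For second countable groups, the algebra can be taken to be $\mathcal{O}_2$. The method also gives the converse of the Haagerup--Kraus theorem on \Ws-crossed products.
\end{abstract}
\maketitle

\section{Introduction}
Haagerup and Kraus \cite{HK} defined the approximation property (AP) of a locally compact group $G$, taking Grothendieck's property of Banach spaces as a model. They proved that \Ws-crossed products by groups with the AP preserve the weak-$\ast$ operator approximation property (\Ws OAP). Suzuki \cite{Su} established the \Cs-algebra counterpart: reduced crossed products by such groups preserve the operator approximation property (OAP) and its strong form (SOAP). See also the independent work of Crann and Neufang \cite{CN}.

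Is the AP the right hypothesis in these theorems? For discrete groups it is, since the group operator algebras already detect the AP \cite{HK}. In the \Ws-case, Crann extended this to inner amenable groups (\cite{Cr}, Corollary 4.8). When $G$ has a lattice $\Gamma$, one can use the action on $G/\Gamma$. In general neither argument is available, and the group operator algebras alone are not enough: $SL(3,\mathbb{R})$ fails the AP \cite{LS} although its reduced group \Cs-algebra is nuclear. There are characterizations of the AP for all locally compact groups by Fej\'er-type and Fubini-type theorems for crossed products (\cite{CN}, \cite{An}, \cite{CDK}). These refer to the position of the group and the coefficients inside the crossed product, and do not treat arbitrary finite rank approximations.

In this paper, we prove that for every locally compact group $G$,
\[
G \text{ has the AP}\iff
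\begin{array}{l}A\rc G \text{ has Grothendieck's approximation property}\\ \text{for every nuclear $G$-\Cs-algebra } A.\end{array}
\]
Thus the groups with the AP are exactly the groups for which Suzuki's theorem holds. For any other group the theorem fails even if the assumption on $A$ is strengthened to nuclearity and the conclusion is weakened to a property of the underlying Banach space. To our knowledge, the displayed equivalence is new even for discrete groups. For second countable groups it suffices to test actions on the Cuntz algebra $\mathcal{O}_2$. The precise statements, including the \Ws-version, are Theorems \ref{Thm:main} and \ref{Thm:W}.

The difficulty is to extract a completely bounded multiplier of $G$ from a merely bounded operator on a crossed product. We place finite abelian groups at the points of a cross section of a free $G$-action, and average the operator over them. The larger these groups are, the larger is the region on which the average yields a Schur multiplier. The groups at two distant points generate Heisenberg groups, which allows us to enlarge them at a small cost. The groups in a bounded region generate a locally finite group, which makes the coefficient algebra nuclear.

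Comparing successive partial traces by averaging over signs goes back to Enflo \cite{En} and Szankowski \cite{Sz}. Recently de Laat \cite{dL} proved that $\rg(SL(3,\mathbb{Z}))$ fails Grothendieck's approximation property, using averages in integer Heisenberg groups adapted from Oppenheim \cite{Op}. Our Lemma \ref{Lem:Heis} is a finite analogue of Proposition 4.5 of \cite{dL}. Its proof is different, and rests on an angle estimate familiar from work on property (T) \cite{EJ}. We transfer multipliers along a cocycle as in \cite{CZ}.

\section{Preliminaries}
Our general references are \cite{BO} for operator algebras and \cite{DF} for Banach space tensor products.

\subsection{Notations}
We write $\odot$, $\otimes$, $\pt$ for the algebraic, the minimal (or Hilbert space), and the Banach space projective tensor product. The closed linear span of a set $\mathcal{X}$ is $[\mathcal{X}]$. The symbol $\E$ denotes the uniform average over a finite set, and $\F$ is the field with two elements. Inner products are linear in the first variable. For a relation $\cN\subset Y\times Y$, put $\cN[x]:=\{y:(x,y)\in\cN\}$. We call a relation a \emph{bisection} if both coordinate projections are injective on it.

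Integrals over $G$ are taken with respect to a left Haar measure, and $\lambda$, $\rho$ are the left and right regular representations. Actions are point-norm continuous on \Cs-algebras and point-ultraweakly continuous on von Neumann algebras.

\subsection{The approximation property of groups}
Let $A(G)$ be the Fourier algebra and $M_0A(G)$ the algebra of its completely bounded multipliers. The closure $Q(G)$ of $L^1(G)$ in $M_0A(G)^\ast$ is a predual of $M_0A(G)$. The group $G$ has the \emph{AP} if $1$ lies in the weak-$\ast$ closure of $A(G)$.

For the rest of this subsection, let $G$ be second countable. For a Borel set $L\subset G$, we call a bounded Borel function $S$ on $L\times L$ a \emph{Schur contraction} if
\[
\Big|\iint S(s,t)a(s,t)\xi(t)\overline{\eta(s)}\,ds\,dt\Big|\leq\|a\|\|\xi\|_2\|\eta\|_2
\]
for all $\xi,\eta\in L^2(L)$ and $a\in L^2(L\times L)$. Here $\|a\|$ is the norm of the integral operator. We use the same term for a finite set $F$ with the counting measure. A Schur contraction on $F\times F$ has the form $\langle\xi_x,\eta_y\rangle$ with vectors of norm at most one (\cite{BO}, Appendix D). Hence its pullback by a Borel map $L\to F$ is a Schur contraction. By the Bo\.zejko--Fendler theorem (\cite{BF}, see also \cite{Sp}), a bounded continuous function $\varphi$ lies in the unit ball of $M_0A(G)$ if and only if $\varphi(st^{-1})$ is a Schur contraction on $G\times G$.

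\begin{Lem}\label{Lem:local}
Let $f\in L^1(G)$ satisfy $\|f\|_{Q(G)}<\epsilon$. Then there is a compact set $L\subset G$ with the following property. If $\varphi$ is a Borel function on $G$ with $|\varphi|\leq1$ and $\varphi(st^{-1})$ is a Schur contraction on $L\times L$, then $|\int f\varphi|\leq\epsilon$.
\end{Lem}
\begin{proof}
Otherwise take a counterexample for each member of an increasing compact exhaustion of $G$, and let $\varphi\in L^\infty(G)$ be a weak-$\ast$ cluster point. The inequalities defining a Schur contraction are weak-$\ast$ closed conditions on $\varphi$. So $\varphi(st^{-1})$ is a Schur contraction on $G\times G$, and $|\int f\varphi|\geq\epsilon$. For each probability density $\psi\in C_c(G)$, the continuous function $\psi\ast\varphi$ also defines a Schur contraction. Therefore $|\int f\,(\psi\ast\varphi)|\leq\|f\|_{Q(G)}$. Letting $\psi$ run through an approximate unit gives a contradiction.
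\end{proof}

\begin{Lem}\label{Lem:chain}
Assume that $G$ does not have the AP, and let $K_1,K_2,\dots$ be compact subsets of $G$. Then there are $\sigma_n\in C_c(G)$ such that
\[
\sigma_n|_{K_n}=0,\qquad \|\sigma_{n+1}-\sigma_n\|_{Q(G)}<2^{-n},\qquad \lim_n\int\sigma_n=1.
\]
\end{Lem}
\begin{proof}
By the Hahn--Banach theorem, some $\sigma\in Q(G)$ annihilates $A(G)$ and satisfies $\langle1,\sigma\rangle=1$. Take $\psi\in A(G)$ equal to $1$ on $K_n$. Multiplication by $1-\psi$ on $L^1(G)$ extends to a bounded operator on $Q(G)$. It fixes $\sigma$, because $\psi M_0A(G)\subset A(G)$. Since $C_c(G)$ is dense in $Q(G)$, there is $\sigma_n\in(1-\psi)C_c(G)$ with $\|\sigma_n-\sigma\|_{Q(G)}<2^{-n-1}$.
\end{proof}

\subsection{Approximation properties of Banach spaces and operator algebras}
A Banach space $E$ has \emph{Grothendieck's AP} if $\id_E$ is a limit of bounded finite rank operators, uniformly on compact sets. This property passes to complemented subspaces. Pair operators with tensors by $\langle T,f\otimes x\rangle:=f(Tx)$. We call $t\in E^\ast\pt E$ an \emph{obstruction} if $\langle\id_E,t\rangle=1$ and $\langle T,t\rangle=0$ for all bounded finite rank operators $T$. Grothendieck's trace criterion says that $E$ has Grothendieck's AP if and only if there is no obstruction (\cite{DF}, Section 5).

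For a finite dimensional subspace $E_0\subset E$, the space $E^\ast\pt E_0$ is isometrically the dual of the space of operators from $E_0$ to $E$ (\cite{DF}, Section 6). Hence
\begin{equation}\label{eq:dual}
\|t\|_{E^\ast\pt E}\leq\sup\{|\langle T,t\rangle| : T\colon E_0\to E,\ \|T\|\leq1\}\qquad(t\in E^\ast\odot E_0).
\end{equation}

A \Cs-algebra $A$ has the \emph{OAP} (resp.~\emph{SOAP}) if there is a net of bounded finite rank maps $T_i$ on $A$ with $\id\otimes T_i\to\id$ pointwise in norm on $\K(\ell^2)\otimes A$ (resp.~on $\mathbb{B}(\ell^2)\otimes A$). A von Neumann algebra $M$ has the \emph{\Ws OAP} if there is a net of normal finite rank maps $T_i$ with $\id\otimes T_i\to\id$ pointwise ultraweakly on $\mathbb{B}(\ell^2)\mathbin{\bar\otimes}M$. We have the standard implications
\[
\text{nuclear}\Longrightarrow\text{SOAP}\Longrightarrow\text{OAP}\Longrightarrow\text{Grothendieck's AP}.
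\]
Injective von Neumann algebras have the \Ws OAP. If $M$ has the \Ws OAP, then $M_\ast$ has Grothendieck's AP: apply the definition to diagonal matrices and use the trace criterion.

\begin{Thm}[\cite{Su}, Theorem 3.6; \cite{HK}, Theorems 3.1 and 3.2]\label{Thm:known}
Let $G$ be a locally compact group with the AP. If a $G$-\Cs-algebra $A$ has the SOAP $($resp.~OAP$)$, then so does $A\rc G$. If a $G$-\Ws-algebra $M$ has the \Ws OAP, then so does $M\vnc G$.
\end{Thm}

\subsection{Cross sections}\label{Sub:cross}
Let $G$ be second countable. Then $G$ has a free measure preserving Borel action on a standard probability space $(X,\mu)$ (see \cite{KPV}, and discard an invariant null set). The action has a cocompact cross section (\cite{Sl}, Section 2; see also \cite{KPV}, Theorem 4.2). That is, there are a Borel set $Y\subset X$ and compact symmetric neighborhoods $K_0,K$ of $e$ such that the sets $K_0y$, $y\in Y$, are pairwise disjoint and $KY=X$.

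Let $R$ be the orbit equivalence relation restricted to $Y$. Define the Borel cocycle $c\colon R\to G$ by $x=c(x,y)y$. By the Lusin--Novikov theorem, there is a Borel map $X\ni\omega\mapsto\fl{\omega}\in Y$ with $\omega\in K\fl{\omega}$. Then
\begin{equation}\label{eq:floor}
c(\fl{g\omega},\fl{\omega})\in KgK\qquad(g\in G,\ \omega\in X).
\end{equation}
Fix compact symmetric neighborhoods $C_m$ of $e$ with $C_m^2\subset C_{m+1}$ and $\bigcup_{m\geq1}C_m=G$. Put $R_m:=c^{-1}(C_m)$ and $R_0:=\emptyset$. For $x\in Y$, the sets $K_0g$ with $g\in C_m$ and $gx\in Y$ are disjoint subsets of $K_0C_m$. Comparing right Haar measures gives $\sup_x|R_m[x]|<\infty$.

\begin{Lem}\label{Lem:color}
There are a partition $\Theta$ of $R$ into Borel bisections and Borel maps $\kappa_m$ from $Y$ to finite sets with the following properties. Here $\theta(x,y)$ denotes the member of $\Theta$ containing $(x,y)$.
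\begin{enumerate}[\upshape(1)]
\item Each $R_m$ is a finite union of members of $\Theta$.
\item The map $\kappa_m$ is injective on $R_{m+1}[x]$ for every $x\in Y$.
\item If $(x,y),(x',y')\in R_{m+1}$ satisfy $\kappa_m(x)=\kappa_m(x')$ and $\kappa_m(y)=\kappa_m(y')$, then $\theta(x,y)=\theta(x',y')$.
\end{enumerate}
\end{Lem}
\begin{proof}
A Borel graph of bounded degree has a finite proper Borel coloring (\cite{KST}, Proposition 4.6). Let $\ell_m$ be such a coloring for $R_{m+2}$ with the diagonal removed. It is injective on each $R_{m+1}[x]$. Define $\Theta$ by dividing each $R_m\setminus R_{m-1}$ according to the value of $(\ell_m(x),\ell_m(y))$. Put
\[
\kappa_m(x):=\big(\ell_m(x),\ \{(\ell_m(y),\theta(x,y)):y\in R_{m+1}[x]\}\big).
\]
Conditions (1) and (2) are clear. In the situation of (3), there is $y''\in R_{m+1}[x']$ with $\ell_m(y'')=\ell_m(y)=\ell_m(y')$ and $\theta(x',y'')=\theta(x,y)$. Injectivity forces $y''=y'$.
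\end{proof}

\section{Main Theorems}
We begin with the finite groups over which operators will be averaged. For $k\geq1$, consider the $\F$-vector spaces
\[
U_k:=M_{10k,k}(\F),\qquad V_k:=M_{k,10k}(\F),\qquad H_k:=U_k\oplus V_k\oplus\F\zeta_k,
\]
where $\zeta_k$ is an additional basis vector. Put $H:=\bigoplus_kH_k$ and $H_{\leq k}:=\bigoplus_{j\leq k}H_j$.

Since $\dim H_{k+1}=20(k+1)^2+1\leq100k^2$, there is a linear surjection $M_{10k}(\F)\to H_{k+1}$. Composing it with matrix multiplication gives a bilinear map
\[\beta_k\colon U_k\times V_k\to H_{k+1}.\]
The composite of $\beta_k$ with a nonzero linear functional has the form $(a,b)\mapsto\mathrm{Tr}(bZa)$ for a nonzero matrix $Z$. This bilinear form has rank $k\cdot\mathrm{rank}(Z)\geq k$.

Let $\Lambda_k$ be the Heisenberg group $H_{k+1}\times U_k\times V_k$ with the product
\[(z,a,b)(z',a',b'):=(z+z'+\beta_k(a',b),\,a+a',\,b+b').\]
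We regard the three factors as subgroups and write $(z,a,b)=zab$. The subgroup $H_{k+1}$ is central, and the commutator of $a$ and $b$ is $\beta_k(a,b)$.

\begin{Lem}\label{Lem:Heis}
Let $D$ be a unital \Cs-algebra with a faithful tracial state $\tau$. Let $\pi$ be a unitary representation of $\Lambda_k$ in $D$, and let $S\colon\mathrm{C}^\ast(\Lambda_k)\to D$ be a linear contraction. Then
\[
\big|\E_{a,b}\,\tau(S(ab)\pi(ab)^\ast)-\E_{z,a,b}\,\tau(S(zab)\pi(zab)^\ast)\big|\leq2^{-k/2},
\]
where $z\in H_{k+1}$, $a\in U_k$, $b\in V_k$. The same holds with $ba$ in place of $ab$.
\end{Lem}
\begin{proof}
The argument is symmetric in $U_k$ and $V_k$, so we only treat $ab$. Compose $S$ with the $\tau$-preserving conditional expectation onto $\pi(\mathrm{C}^\ast(\Lambda_k))$ and decompose this algebra into matrix summands. This reduces the proof to the case where $D=M_d(\mathbb{C})$ and $\pi$ is irreducible. Let $\alpha$ be the character by which $H_{k+1}$ acts, and put $p:=1-\E_z\alpha(z)z$.

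The restriction of $\pi$ to $U_k$ is multiplicity free. Indeed, the subgroup $V':=\{b:\alpha(\beta_k(\cdot,b))=1\}$ acts by scalars. If $\xi$ is a joint eigenvector of $U_k$ and $b$ runs through representatives of $V_k/V'$, then the vectors $\pi(b)\xi$ are eigenvectors with distinct characters. They span an invariant subspace, hence $\mathbb{C}^d$. The same applies to $V_k$.

Let $(\xi_\chi)$ and $(\eta_\psi)$ be orthonormal eigenbases for $U_k$ and $V_k$, indexed by the characters that occur. Put $q_\chi:=\E_a\chi(a)a$ and $q'_\psi:=\E_b\psi(b)b$. The difference to be estimated is
\begin{equation}\label{eq:diff}
\E_{a,b}\,\tau(S(pab)\pi(ab)^\ast)=\frac1d\sum_{\chi,\psi}\langle\xi_\chi,\eta_\psi\rangle\langle S(pq_\chi q'_\psi)\eta_\psi,\xi_\chi\rangle.
\end{equation}
Set $x:=\sum_{\chi,\psi}\langle\xi_\chi,\eta_\psi\rangle pq_\chi q'_\psi$. With independent signs $s_\chi,s'_\psi\in\{\pm1\}$, the right side of \eqref{eq:diff} equals
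\[
\frac1d\,\E_{s,s'}\Big\langle S\Big(\big(\textstyle\sum s_\chi q_\chi\big)x\big(\sum s'_\psi q'_\psi\big)\Big)\sum s'_\psi\eta_\psi,\ \sum s_\chi\xi_\chi\Big\rangle.
\]
Its modulus is therefore at most $\|x\|$.

It remains to bound $\|\pi'(x)\|$ for an irreducible representation $\pi'$ in which $H_{k+1}$ acts by a character other than $\alpha$. Define contractions from the space of $\pi'$ to that of $\pi'\otimes\bar\pi$ by
\[
J\xi:=\sum_\chi\pi'(q_\chi)\xi\otimes\bar\xi_\chi,\qquad J'\xi:=\sum_\psi\pi'(q'_\psi)\xi\otimes\bar\eta_\psi.
\]
Let $P$ and $P'$ be the projections onto the $U_k$-fixed and the $V_k$-fixed vectors of $\pi'\otimes\bar\pi$. Then $\pi'(x)=J^\ast J'=J^\ast PP'J'$. In $\pi'\otimes\bar\pi$, the group $H_{k+1}$ acts by a nontrivial character $\alpha'$. The commutation relation shows that $P(\pi'\otimes\bar\pi)(b)P=0$ unless $\alpha'(\beta_k(\cdot,b))=1$. By the rank bound, the exceptional elements $b$ form a subgroup of index at least $2^k$. Averaging over $b$ gives $\|PP'\|^2=\|PP'P\|\leq2^{-k}$.
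\end{proof}

The next lemma combines these Heisenberg relations with local finiteness. The construction is an iterated wreath product, in the spirit of the classical embedding theorems \cite{NN}.

\begin{Lem}\label{Lem:lamp}
Let $Y$ be a standard Borel space. Let $\cN_1\subset\cN_2\subset\cdots$ be reflexive symmetric Borel relations on $Y$, and let $\varepsilon_k\colon Y\to\{\pm1\}$ be Borel functions. Then there are a unital \Cs-algebra $D$ with a faithful tracial state $\tau$ and unitary representations $v_x\colon H\to D$, $x\in Y$, with the following properties.
\begin{enumerate}[\upshape(1)]
\item $v_x(\zeta_k)=\varepsilon_k(x)1$.
\item If $(x,y)\notin\cN_k$, then $\pi_{x,y}(zab):=v_x(z+a)v_y(b)$ is a representation of $\Lambda_k$.
\item If $F\subset Y$ is finite and $F\times F\subset\cN_k$, then $\bigcup_{x\in F}v_x(H_{\leq k})$ generates a finite group, whose order is bounded in terms of $k$ and $|F|$.
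\item For $h_1,\dots,h_n\in H$, the function $\tau(v_{x_1}(h_1)\cdots v_{x_n}(h_n))$ is Borel on $Y^n$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\Omega:=\prod_k(V_k^Y\times H_k^Y)$. We write its points as $(r,s)=(r_k,s_k)_k$ and call $(r_k,s_k)$ the $k$th level. Given $x\in Y$, $h=(h_k)_k\in H$ and $(r,s)\in\Omega$, define $\tilde h_k\in H_k$ recursively by
\[
\tilde h_1:=h_1,\qquad\tilde h_{k+1}:=h_{k+1}+\beta_k(a_k,r_k(x)),
\]
where $a_k$ and $b_k$ denote the $U_k$-component and the $V_k$-component of $\tilde h_k$. Put
\[
\gamma_x(h)(r,s):=\big(r_k+b_k1_{Y\setminus\cN_k[x]},\ s_k+\tilde h_k1_{\{x\}}\big)_k.
\]
This map does not change the values $r_k(x)$, and $\tilde h$ is linear in $h$ when these values are fixed. Hence $\gamma_x$ is an action of $H$ on $\Omega$. Let $\Gamma$ be the permutation group generated by all $\gamma_x(H)$.

The element $\gamma_x(\zeta_k)$ only adds $\zeta_k$ to $s_k(x)$. These elements therefore form a basis of a central elementary abelian subgroup $\Gamma_0\subset\Gamma$. Let $\tau$ be the character of $\Gamma_0$ with $\tau(\gamma_x(\zeta_k))=\varepsilon_k(x)$, extended by zero to $\Gamma$. It is a positive definite class function. Let $D$ be the \Cs-algebra generated by its GNS representation, on which $\tau$ is a faithful trace. Let $v_x(h)$ be the image of $\gamma_x(h)$. Then (1) holds.

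\noindent(2): For $b\in V_k$, the map $\gamma_y(b)$ only translates $r_k$, and it adds $b$ to $r_k(x)$. It commutes with $\gamma_x(H_{k+1})$, which involves only the levels above $k$. For $a\in U_k$, we have
\[\gamma_x(a)(r,s)=\gamma_x\big(\beta_k(a,r_k(x))\big)(r,s).\]
Thus $\gamma_x(a)\gamma_y(b)=\gamma_y(b)\gamma_x(a+\beta_k(a,b))$, as required.

\noindent(3): For $j\leq k$, let $\Gamma_j$ be generated by $\gamma_x(H_i)$ for $x\in F$ and $j\leq i\leq k$. The generators of $\Gamma_k$ do not change the values $r_i(y)$ with $i\geq k$ and $y\in F$. Once these values are fixed, they act by translations. So they commute, and $|\Gamma_k|\leq|H_k|^{|F|}$.

For $j<k$, consider the permutations which fix the levels below $j$, translate the $j$th level by
\[\sum_{x\in F}\big(b_x1_{Y\setminus\cN_j[x]},\ h_x1_{\{x\}}\big),\]
and act on the higher levels by $f(r_j|_F)$. Here $h_x\in H_j$ has $V_j$-component $b_x$, and $f\colon V_j^F\to\Gamma_{j+1}$ is any map. These permutations form a group containing the generators of $\Gamma_j$. Hence
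\[|\Gamma_j|\leq|H_j|^{|F|}\,|\Gamma_{j+1}|^{|V_j|^{|F|}}.\]
Downward induction bounds $|\Gamma_1|$.

\noindent(4): Divide $Y^n$ into countably many Borel sets, according to which of the $x_i$ coincide and, for each $i,j$, the least $k\leq\infty$ with $(x_i,x_j)\in\cN_k$. The permutation $\gamma:=\gamma_{x_1}(h_1)\cdots\gamma_{x_n}(h_n)$ changes $s$ only at the points $x_i$. These changes are functions of the values $r_k(x_j)$, and the functions are the same throughout each of our Borel sets. The change of $r$ is determined by that of $s$. So on each set, either $\gamma$ never lies in $\Gamma_0$, or it is a fixed product of elements $\gamma_{x_i}(\zeta_k)$. Accordingly $\tau(\gamma)$ is zero or a fixed product of functions $\varepsilon_k(x_i)$.
\end{proof}

Until the end of the proof of Proposition \ref{Prop:obst}, let $G$ be a second countable locally compact group without the AP. We use the notations of Section \ref{Sub:cross} and make the following choices, in this order.

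Take $(\sigma_n)$ from Lemma \ref{Lem:chain} with $\sigma_n=0$ on $KC_nK$. Let $L_n$ be the compact set given by Lemma \ref{Lem:local} for $f=\sigma_{n+1}-\sigma_n$ and $\epsilon=2^{-n}$. Choose $m_n$ with $KL_nL_n^{-1}K\subset C_{m_n}$. Choose Borel functions $\varepsilon_k\colon Y\to\{\pm1\}$ such that each $\kappa_m$ is a function of finitely many of them. Then choose integers $1=k_0<k_1<\cdots$ such that, for $n\geq1$, the map $\kappa_{m_n}$ is a function of $\varepsilon_1,\dots,\varepsilon_{k_n}$ and
\begin{equation}\label{eq:kn}
\|\sigma_{n+1}\|_1\sum_{k\geq k_n}2^{1-k/2}\leq2^{-n}.
\end{equation}
Finally put
\[\cN_k:=R_{n+1}\qquad\text{for }k_n\leq k<k_{n+1},\ n\geq0,\]
and let $D$, $\tau$, $v_x$ be given by Lemma \ref{Lem:lamp}.

We regard an operator $b$ on $\mathfrak{H}:=\ell^2(Y)\otimes L^2(D,\tau)$ as a matrix $(b_{x,y})_{x,y\in Y}$, and write $e_{x,y}$ for the matrix units on $\ell^2(Y)$. Let $B$ be the separable unital \Cs-algebra generated by
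\[
w_h:=\sum_{x\in Y}e_{x,x}\otimes v_x(h),\qquad e_\theta(f):=\sum_{(x,y)\in\theta}f(c(x,y))\,e_{x,y}\otimes1,
\]
where $h\in H$, $\theta\in\Theta$, $f\in C_0(G)$. The $w_h$ are self-adjoint unitaries. As $c(\theta)$ is relatively compact, $B$ contains the partial isometry $e_\theta:=\sum_{(x,y)\in\theta}e_{x,y}\otimes1$.

By a \emph{monomial} we mean a product of generators and their adjoints. A monomial is supported on a Borel bisection in some $R_m$. For $m$ large enough, its $(x,y)$-entry is a Borel scalar function times a word $v_{x_1}(h_1)\cdots v_{x_n}(h_n)$, where the $h_i$ are fixed and the points $x_i\in R_m[x]$ are Borel functions of $x$. Consequently every $b\in B$ has entries in $D$, and $\tau(b_{x,y})$ is a Borel function on $R$ by Lemma \ref{Lem:lamp} (4).

The isomorphism in the next proposition is an instance of Katayama duality \cite{Kat}. We give a direct proof.

\begin{Prop}\label{Prop:nuclear}
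There is a separable nuclear $G$-\Cs-algebra $A$ with $A\rc G\cong B\otimes\K(L^2(G))$.
\end{Prop}
\begin{proof}
By choosing a point in each $R$-class, we obtain a map $p\colon Y\to G$ with $c(x,y)=p(x)p(y)^{-1}$. No measurability of $p$ is needed. For $f\in C_c(G)$ and $t\in G$, put
\[\hat f(t):=\sum_{x\in Y}f(p(x)t)\,e_{x,x}\otimes1.\]
Let $A\subset C_b(G,\mathbb{B}(\mathfrak{H}))$ be the \Cs-algebra generated by the norm continuous functions $\hat fb\hat f'$, where $f,f'\in C_c(G)$ and $b\in B$. It is separable. The formula $\alpha_s(a)(t):=a(ts)$ defines an action on $A$, which is continuous because functions in $C_c(G)$ are uniformly continuous.

We first show that $A$ is nuclear. Consider finitely many generators $\hat fb\hat f'$ in which the $b$ are monomials. Let $C$ be a compact set containing the supports of the functions $f,f'$. For an $R$-class $O$ and $t\in G$, put $F_0:=\{x\in O:p(x)t\in C\}$. Then $c(F_0\times F_0)\subset CC^{-1}$. By the description of monomials, there are $m$ and $k$, independent of $(O,t)$, with the following properties. The set $F:=\bigcup_{x\in F_0}R_m[x]$ satisfies $F\times F\subset\cN_k$, and the values of our generators at $t$, restricted to $\ell^2(O)\otimes L^2(D,\tau)$, lie in
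\[
\mathbb{B}(\ell^2(F_0))\otimes\mathrm{C}^\ast\big(v_x(H_{\leq k}):x\in F\big).
\]
The size of $F$ is bounded independently of $(O,t)$. By Lemma \ref{Lem:lamp} (3), so is the dimension of this algebra. The subalgebra generated by our finite set thus embeds into a product of \Cs-algebras of bounded dimension, so it is subhomogeneous. As $A$ is the closure of an increasing union of such subalgebras, it is nuclear.

We now compute the crossed product. Write $\K:=\K(L^2(G))$. Let $A$ act on $L^2(G,\mathfrak{H})=\mathfrak{H}\otimes L^2(G)$ by multiplication. This representation is faithful. Together with $1\otimes\rho$, it is unitarily equivalent to the regular covariant representation induced from evaluation at $e$. By Fell's absorption principle, we may therefore identify $A\rc G$ with $[A(1\otimes\rho(L^1(G)))]$.

Put $W:=\sum_xe_{x,x}\otimes1\otimes\lambda_{p(x)}$ and $\delta(b):=W(b\otimes1)W^\ast$. The unitary $W$ commutes with $1\otimes\rho$, and
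\begin{gather*}
W\hat fW^\ast=1\otimes f,\qquad\delta(w_h)=w_h\otimes1,\\
\delta(e_\theta(f))=\sum_{(x,y)\in\theta}f(c(x,y))\,e_{x,y}\otimes1\otimes\lambda_{c(x,y)}.
\end{gather*}
The functions $g\mapsto f(g)\lambda_gq$, with $f\in C_0(G)$ and $q\in\K$, span a dense subspace of $C_0(G,\K)$. The same is true with $\lambda_g^\ast$ or $1$ in place of $\lambda_g$. Hence
\[[\delta(\mathcal{X})(1\otimes\K)]=[\mathcal{X}\odot\K]\]
for $\mathcal{X}=e_\theta(C_0(G))$, for its adjoint, and for $\mathcal{X}=\mathbb{C}w_h$. This equality passes to products of subspaces, so $[\delta(B)(1\otimes\K)]=B\otimes\K$. In particular $\delta(B)$ multiplies $B\otimes\K$ into itself. The algebra $WAW^\ast$ is generated by the elements $(1\otimes f)\delta(b)(1\otimes f')$, and $[C_c(G)\rho(L^1(G))]=\K$. We conclude that
\[W(A\rc G)W^\ast=[WAW^\ast(1\otimes\K)]=B\otimes\K.\qedhere\]
\end{proof}

We next turn operators into kernels on $R$. For $N\geq1$, define the finite dimensional space
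\[B_N:=\mathrm{span}\{w_he_\theta w_{h'}:h,h'\in H_{\leq N},\ \theta\in\Theta,\ \theta\subset R_N\}.\]
Let $T\colon B_N\to B$ be a linear contraction. For $k,l\leq N$, put
\[T_{k,l}(b):=\E_{h\in H_{\leq k},\,h'\in H_{\leq l}}\ w_hT(w_hbw_{h'})w_{h'}.\]
This is again a contraction on $B_N$. It commutes with left multiplication by $w_h$ for $h\in H_{\leq k}$, and with right multiplication by $w_{h'}$ for $h'\in H_{\leq l}$. Define
\[\Phi_{k,l}(x,y):=\tau\big(T_{k,l}(e_{\theta(x,y)})_{x,y}\big)\qquad\text{for }(x,y)\in R_N,\]
and $\Phi_{k,l}:=0$ on $R\setminus R_N$. These are Borel functions bounded by $1$. We write $\Phi_k:=\Phi_{k,k}$.

\begin{Lem}\label{Lem:kernel}
\begin{enumerate}[\upshape(1)]
\item If $k<N$, then $|\Phi_{k+1}-\Phi_k|\leq2^{1-k/2}$ on $R\setminus\cN_k$.
\item Let $k,m\leq N$, and suppose that $\kappa_m$ is a function of $\varepsilon_1,\dots,\varepsilon_k$. If $F\times F\subset R_m$, then $\Phi_k$ is a Schur contraction on $F\times F$.
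\end{enumerate}
\end{Lem}
\begin{proof}
(1): Let $(x,y)\in R_N\setminus\cN_k$ and $\theta:=\theta(x,y)$. By Lemma \ref{Lem:color} (1), $\theta$ is disjoint from $\cN_k$. Since $\theta$ is a bisection, the map
\[\iota(d):=\sum_{(x',y')\in\theta}e_{x',y'}\otimes\pi_{x',y'}(d)\qquad(d\in\mathrm{C}^\ast(\Lambda_k))\]
is a contraction. It satisfies $\iota(zab)=w_{z+a}e_\theta w_b$, so its range lies in $B_N$. Put $S(d):=T_{k,k}(\iota(d))_{x,y}$. The module property of $T_{k,k}$ and the trace property of $\tau$ give
\[\tau\big(S(zab)\pi_{x,y}(zab)^\ast\big)=\tau\big((w_zT_{k,k}(w_ze_\theta))_{x,y}\big).\]
At $z=0$ this is $\Phi_{k,k}(x,y)$, and its average over $z\in H_{k+1}$ is $\Phi_{k+1,k}(x,y)$. By Lemma \ref{Lem:Heis}, the two differ by at most $2^{-k/2}$.

Now use $\pi_{y',x'}$ in the definition of $\iota$, so that $\iota(zba)=w_be_\theta w_{z+a}$, and use $T_{k+1,k}$ in the definition of $S$. Then
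\[\tau\big(S(zba)\pi_{y,x}(zba)^\ast\big)=\tau\big((T_{k+1,k}(e_\theta w_z)w_z)_{x,y}\big).\]
The second form of Lemma \ref{Lem:Heis} gives $|\Phi_{k+1,k}(x,y)-\Phi_{k+1,k+1}(x,y)|\leq2^{-k/2}$.

\noindent(2): For $x\in F$, let $p_x$ be the diagonal projection associated with the set $\kappa_m^{-1}(\kappa_m(x))$. By Lemma \ref{Lem:lamp} (1), it is a linear combination of the $w_h$ with $h\in H_{\leq k}$. For a scalar matrix $a$ indexed by $F$, put
\[b:=\sum_{x,y\in F}a(x,y)\,p_xe_{\theta(x,y)}p_y\in B_N.\]
We claim that $\|b\|\leq\|a\|$. Let $Y':=\kappa_m^{-1}(\kappa_m(F))$. As $\kappa_m$ is injective on $F$, there is a unique map $j\colon Y'\to F$ preserving $\kappa_m$. For $x',y'\in Y'$, Lemma \ref{Lem:color} gives
\[(x',y')\in R_{m+1}\ \Longrightarrow\ (x',y')\in\theta(jx',jy')\ \Longrightarrow\ (x',y')\in R_m.\]
Thus the three conditions are equivalent. Since $C_m^2\subset C_{m+1}$, they define an equivalence relation on $Y'$, and $j$ is injective on each class. The entry $b_{x',y'}$ is $a(jx',jy')$ for equivalent points of $Y'$, and is zero otherwise. So $b$ is a direct sum of zero and of principal submatrices of $a$. This proves the claim.

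By the module property, $\tau(T_{k,k}(b)_{x,y})=\Phi_k(x,y)a(x,y)$ for $x,y\in F$. The map $B\ni d\mapsto(\tau(d_{x,y}))_{x,y\in F}$ is unital and completely positive. Hence the matrix $(\Phi_k(x,y)a(x,y))_{x,y\in F}$ has norm at most $\|a\|$.
\end{proof}

\begin{Prop}\label{Prop:obst}
The \Cs-algebra $B$ does not have Grothendieck's AP.
\end{Prop}
\begin{proof}
Let $\nu_n$ be the complex measure on $R$ obtained by pushing $\sigma_n(g)\,dg\,d\mu(\omega)$ forward under $(g,\omega)\mapsto(\fl{g\omega},\fl{\omega})$. Its total variation is at most $\|\sigma_n\|_1$. By \eqref{eq:floor}, it is concentrated on $R_N\setminus R_n$ for all large $N$. Define $f_{n,\theta,h,h'}\in B^\ast$ and $t_n\in B^\ast\odot B$ by
\begin{align*}
f_{n,\theta,h,h'}(b)&:=\int_\theta\tau\big((w_hbw_{h'})_{x,y}\big)\,d\nu_n(x,y),\\
t_n&:=\sum_{\theta\in\Theta}\E_{h,h'\in H_{\leq k_n}}\ f_{n,\theta,h,h'}\otimes w_he_\theta w_{h'}.
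\end{align*}
Only finitely many terms are nonzero. We show that $t_n$ converges to an obstruction.

Fix $n$. Take $N\geq\max\{k_{n+1},m_n\}$ such that $C_N$ contains $K(\supp\sigma_n\cup\supp\sigma_{n+1})K$. Then $t_n,t_{n+1}\in B^\ast\odot B_N$. For a contraction $T\colon B_N\to B$, we have
\begin{equation}\label{eq:step}
\langle T,t_{n+1}-t_n\rangle=\int(\Phi_{k_{n+1}}-\Phi_{k_n})\,d\nu_{n+1}+\int\Phi_{k_n}\,d(\nu_{n+1}-\nu_n).
\end{equation}
The measure $\nu_{n+1}$ is concentrated outside $R_{n+1}$, which equals $\cN_k$ for $k_n\leq k<k_{n+1}$. By Lemma \ref{Lem:kernel} (1) and \eqref{eq:kn}, the first integral has modulus at most $2^{-n}$.

The second integral equals $\int(\sigma_{n+1}-\sigma_n)\varphi$, where
\[\varphi(g):=\int_X\Phi_{k_n}(\fl{g\omega},\fl{\omega})\,d\mu(\omega).\]
We have $|\varphi|\leq1$, and the invariance of $\mu$ gives
\[\varphi(st^{-1})=\int_X\Phi_{k_n}(\fl{s\omega},\fl{t\omega})\,d\mu(\omega).\]
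For each $\omega$, the set $F:=\{\fl{s\omega}:s\in L_n\}$ satisfies $F\times F\subset R_{m_n}$ by \eqref{eq:floor}. So the integrand is a Schur contraction on $L_n\times L_n$ by Lemma \ref{Lem:kernel} (2). The same is then true of its average $\varphi(st^{-1})$. By the choice of $L_n$, the second integral in \eqref{eq:step} also has modulus at most $2^{-n}$.

Now \eqref{eq:dual} gives $\|t_{n+1}-t_n\|\leq2^{1-n}$. Let $t\in B^\ast\pt B$ be the limit. Then
\[\langle\id_B,t\rangle=\lim_n\nu_n(R)=\lim_n\int\sigma_n=1.\]
If $b$ is a monomial supported in $R_m$, then $f_{n,\theta,h,h'}(b)=0$ for $n\geq m$. Hence $\langle f(\cdot)b,t\rangle=0$ for all $f\in B^\ast$. Monomials span a dense subspace of $B$, so $t$ annihilates all bounded finite rank operators.
\end{proof}

We can now prove that the conclusion of Suzuki's theorem characterizes the AP.

\begin{Thm}\label{Thm:main}
For a locally compact group $G$, the following are equivalent.
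\begin{enumerate}[\upshape(1)]
\item $G$ has the AP.
\item $A\rc G$ has the SOAP for every $G$-\Cs-algebra $A$ with the SOAP.
\item $A\rc G$ has the OAP for every $G$-\Cs-algebra $A$ with the OAP.
\item $A\rc G$ has Grothendieck's AP for every nuclear $G$-\Cs-algebra $A$.
\end{enumerate}
If $G$ is second countable, they are also equivalent to
\begin{enumerate}[\upshape(1)]\setcounter{enumi}{4}
\item $\mathcal{O}_2\rc G$ has Grothendieck's AP for every action of $G$ on $\mathcal{O}_2$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Theorem \ref{Thm:known}, (1) implies (2) and (3). Each of these implies (4), and (4) implies (5). Assume from now on that $G$ does not have the AP.

Suppose first that $G$ is second countable, and let $A$ be as in Proposition \ref{Prop:nuclear}. Then $B$ is a corner of $A\rc G$, so (4) fails by Proposition \ref{Prop:obst}.

To disprove (5), we use Kumjian's construction equivariantly (cf.~\cite{OS}). Let $A^+$ be the unitization. Take a covariant representation of $A^+$ on a separable Hilbert space $\mathfrak{K}$ that is unital, faithful on $A^+$, and of infinite multiplicity. Let $\mathcal{T}$ be the Toeplitz--Pimsner algebra of the correspondence $\mathfrak{K}\otimes A^+$. It is unital, separable, simple (\cite{Kum}, Proposition 2.1 and Theorem 2.8), and nuclear (\cite{BO}, Section 4.6). The diagonal action on the correspondence induces an action on $\mathcal{T}$, and the vacuum conditional expectation $\mathcal{T}\to A^+$ is equivariant.

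By Kirchberg's theorem \cite{KP}, $\mathcal{T}\otimes\mathcal{O}_2\cong\mathcal{O}_2$. Letting $G$ act trivially on the second factor, we obtain an action on $\mathcal{O}_2$ with an equivariant conditional expectation onto $A^+$. Thus $A^+\rc G$ is complemented in $\mathcal{O}_2\rc G$. The corner $B$ is cut out by a projection in the ideal $A\rc G$, so it is also a corner of $A^+\rc G$. Hence (5) fails.

Now let $G$ be arbitrary. If an open subgroup $G'$ has the AP, then extension by zero shows that $1_{G'}$ lies in the weak-$\ast$ closure of $A(G)$. As $G'$ runs through the $\sigma$-compact open subgroups, the positive definite functions $1_{G'}$ converge weak-$\ast$ to $1$. So some $\sigma$-compact open subgroup $G'$ fails the AP. By the Kakutani--Kodaira theorem, $G'$ has a compact normal subgroup $Z$ such that $G'/Z$ is second countable. This quotient fails the AP, since the AP is stable under extensions (\cite{HK}, Theorem 1.15).

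Take a nuclear $G'/Z$-\Cs-algebra $A$ violating (4). Then $A\rc(G'/Z)$ is the direct summand of $A\rc G'$ given by averaging over $Z$. The induced algebra $\mathrm{Ind}_{G'}^GA$ is a $c_0$-direct sum of copies of $A$, so it is nuclear. Its reduced crossed product by $G$ has $A\rc G'$ as the corner associated with the trivial coset. Therefore (4) fails for $G$.
\end{proof}

The same tensors give the converse of the Haagerup--Kraus theorem.

\begin{Thm}\label{Thm:W}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $G$ has the AP.
\item $M\vnc G$ has the \Ws OAP for every $G$-\Ws-algebra $M$ with the \Ws OAP.
\item $(M\vnc G)_\ast$ has Grothendieck's AP for every injective $G$-\Ws-algebra $M$.
\end{enumerate}
\end{Thm}
\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) were recalled in Section 2.3. Assume that $G$ does not have the AP. The reduction in the previous proof works for von Neumann algebras, with the $\ell^\infty$-direct sum as the induced algebra. So we may assume that $G$ is second countable.

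We keep the notations of the proofs of Propositions \ref{Prop:nuclear} and \ref{Prop:obst}, and identify $E:=A\rc G$ with $B\otimes\K$ by $W$. Take a unit vector $\xi\in C_c(G)\subset L^2(G)$, with vector state $\omega_\xi$ and rank one projection $q_\xi$. The maps $f\mapsto f\otimes\omega_\xi$ and $b\mapsto b\otimes q_\xi$ carry $t_n$ to tensors $t'_n\in E^\ast\odot E$. These converge to an obstruction $t'$ for $E$.

Represent $E$ universally, and let $(u_s)_{s\in G}$ be the implementing unitaries. Let $M$ be the von Neumann algebra generated by $A$, with the action $\mathrm{Ad}\,u$. It is injective because $A$ is nuclear. By Fell's absorption principle, $M\vnc G$ is generated by $M\otimes1$ and the unitaries $u_s\otimes\lambda_s$. It contains $E$ as an ultraweakly dense subalgebra. Thus restriction identifies $(M\vnc G)_\ast$ isometrically with the range of a contractive projection on $E^\ast$.

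We claim that $f:=f_{n,\theta,h,h'}\otimes\omega_\xi$ belongs to $(M\vnc G)_\ast$. Take $m$ with $\theta\subset R_m$. For $a\in A$ and $s\in G$, the $(x,y)$-entry of $(\id\otimes\omega_\xi)(Wa(1\otimes\rho_s)W^\ast)$ is
\[\Delta_G(s)^{1/2}\int_Ga(g)_{x,y}\,\xi(p(y)gs)\,\overline{\xi(p(x)g)}\,dg,\]
where $\Delta_G$ is the modular function. For $(x,y)\in\theta$, this vanishes unless $s$ lies in the compact set $(\supp\xi)^{-1}C_m\supp\xi$. Choose $\varphi\in A(G)=L(G)_\ast$ equal to $1$ on this set. For $d\in C_c(G,A)$, we obtain
\[f(d)=f(\varphi\cdot d)=(f\otimes\varphi)\Big(\int_Gd(s)u_s\otimes\lambda_s\,ds\Big).\]
Since $f$ is normal in the universal representation, the claim follows.

Consequently $t'=\sum_jf_j\otimes x_j$ with $f_j\in(M\vnc G)_\ast$, $x_j\in E$ and $\sum_j\|f_j\|\|x_j\|<\infty$. We have $\sum_jf_j(x_j)=1$. For each $f\in(M\vnc G)_\ast$, the normal functional $\sum_jf(x_j)f_j$ vanishes on $E$, and hence is zero. So $\sum_jx_j\otimes f_j$ is an obstruction for $(M\vnc G)_\ast$, and (3) fails.
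\end{proof}

\begin{Rem}
The algebra $A$ of Proposition \ref{Prop:nuclear} is an inductive limit of subhomogeneous \Cs-algebras. We do not know whether commutative coefficients suffice in Theorem \ref{Thm:main} (4). Our proof uses noncommutativity in Lemma \ref{Lem:Heis}.
\end{Rem}

\end{document}
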